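# Two-index positivity and the Gell-Mann–Brueckner logarithm in the dense electron gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the variational two-electron reduced density matrix method for the three-dimensional electron gas at high density. We prove that the two-index conditions P and G force the correlation energy per electron to be at least $\pi^{-2}(1-\log 2)\log r_s-C$, uniformly in large volumes and in the basis. Together with a known upper bound, this shows that the standard PQG relaxation has a bounded error per electron while the correlation energy diverges. Such a result was previously known only with the three-index condition $T_2'$. For a fixed momentum cutoff, G alone suffices, and it cannot be omitted.

## 1. Introduction

The correlation energy of the dense electron gas was computed by Macke [16] and by Gell-Mann and Brueckner [11], who resummed a divergent perturbation series. For the unpolarized gas with Wigner–Seitz radius $r_s\to0$, its value in hartrees per electron is
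$$
A\log r_s+O(1),\qquad A\equiv\frac{1-\log 2}{\pi^2}. \tag{1.1}
$$
Proofs for the exact ground state energy in large volumes have appeared only recently [6, 18].

A standard way to compute lower bounds on electronic energies is the *variational 2-RDM method* [8, 10]. One minimizes the energy over all two-electron density matrices that satisfy a list of necessary positivity conditions. The basic list consists of the two-index conditions P, Q and G, which involve matrices of order $n^2$ for $n$ orbitals. The three-index conditions $T_1$, $T_2$ and $T_2'$ [9] involve matrices of order $n^3$ and are far more expensive.

Nakata [18] proved that the method reproduces (1.1) when P, Q, G and $T_2'$ are imposed. He left the coefficient for weaker lists undetermined. There is a reason to doubt that it equals $A$. The logarithm comes from second-order perturbation theory, and Hastings [14] showed that two-index conditions do not reproduce second-order perturbation theory in general. This leads to the following question.

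*Which two-index conditions, if any, give the correlation energy (1.1)?*

### 1.1. Description of main results

Let $\mathcal E_X$ be the correlation energy per electron obtained from a list $X\subset\{P,Q,G\}$. Keep the momentum cutoff fixed in units of the Fermi momentum. The answer is a dichotomy.

- If $X$ contains G, then $\mathcal E_X=A\log r_s+O(1)$, uniformly in the closed-shell electron number $N\ge6\pi^2r_s^{-3}$.
- If $X$ does not contain G, then $\mathcal E_X\to-\infty$ as $N\to\infty$, at every density.

If $X$ contains both P and G, the error is also uniform in the cutoff.

### 1.2. Discussion

**Remark 1.1.** The main new estimate is the lower bound, and its proof is self-contained. Since a relaxation lies below the exact energy, the matching upper bound is quoted from [18]. We do not determine the constant term of $\mathcal E_X$, and our constants are not explicit.

**Remark 1.2.** There is no conflict with [14]. Every octave of momentum transfers between the screening scale $\sqrt{r_s}$ and the Fermi momentum contributes about equally to (1.1). The relaxation may be inexact on each octave. We show that its errors are summable over the octaves.

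### 1.3. Strategy

We work with particles and holes relative to the Fermi ball. Squares of cubic operators, which give the sharp coefficient in [18], are not available. They are replaced as follows.

*Step 1.* We prove a weighted, three-dimensional version of Kronig's identity [15, 17]. It writes a one-body operator as a sum of squares of quadratic operators, so G applies to it.

*Step 2.* We use the identity on patches of the Fermi surface of angular size $\phi$, for excitations at distances between $\phi^{5/3}$ and $\phi^{4/3}$ from the surface. An average over patches and over $\log|\log\phi|$ bounds the kinetic energy from below by the energy of bosonized pairs. Completing a square then gives the coefficient $A$.

*Step 3.* The patches reconstruct the pair operators only approximately. We pay for the difference with a part of the kinetic energy that is set aside in advance.

### 1.4. Organization of this article

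Section 2 contains the statements, and Section 3 sets up the proof. Sections 4 and 5 develop the kinetic energy estimates. Section 6 treats the leading term, and Section 7 the remaining ones. The theorems are proved in Sections 8 and 9.

### 1.5. Notation

We write $\hat p=p/|p|$ and $\log_+=\max(\log,0)$. The indicator of a set $F$ is $1_F$, and $d\theta$ is the surface measure on $S^2$. Constants $C$ may change from line to line.

## 2. Main results

### 2.1. The model

We use the setting of [18]. Momenta are measured in units of $k_F=(9\pi/4)^{1/3}/r_s$ and energies in units of $k_F^2$. The coupling constant is $\lambda\equiv1/k_F$, and one hartree equals $\lambda^2$.

The $N$ electrons live on a cubic torus $\Lambda$ of volume $|\Lambda|=3\pi^2N$. The dual lattice is $\Lambda^*=\delta\mathbb Z^3$, and its density is
$$
\nu\equiv\delta^{-3}=\frac{|\Lambda|}{(2\pi)^3}=\frac{3N}{8\pi}.
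$$
The basis consists of the plane waves with spin $\sigma\in\{\uparrow,\downarrow\}$ and momentum in $\mathcal K=\{p\in\Lambda^*:|p|\le K\}$. With $V_k=4\pi/|k|^2$, the Hamiltonian is
$$
\mathcal H=\frac12\sum_{p,\sigma}|p|^2a_{p\sigma}^*a_{p\sigma}+\frac{\lambda}{2|\Lambda|}\sum_{k\ne0}V_kW_k,
\qquad
W_k=\sum_{p,q,\sigma,\tau}a^*_{p+k,\sigma}a^*_{q-k,\tau}a_{q\tau}a_{p\sigma}.
$$
All orbital momenta are restricted to $\mathcal K$. Note that $W_k=W_{-k}=W_k^*$.

We call $N$ a *closed-shell number* if $N=2|\mathcal B|$ for a Fermi ball $\mathcal B=\{p\in\Lambda^*:|p|\le p_F\}$. Comparing volumes gives $|p_F-1|\le\delta$. We write $\langle\cdot\rangle_F$ for the expectation in the filled Fermi ball, and $E_F=\langle\mathcal H\rangle_F$.

### 2.2. Assumptions and definitions

Let $i,j$ label spin orbitals, and let $\hat N_\sigma$ count the electrons of spin $\sigma$. Put $\hat N=\hat N_\uparrow+\hat N_\downarrow$ and $\mathcal G=\operatorname{span}\{1,a_i^*a_j\}$.

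**Definition 2.1.** A *pseudo-state* is a Hermitian linear functional $\langle\cdot\rangle$ on the polynomials of degree at most four in the $a_i,a_i^*$, with the following properties.

1. $\langle1\rangle=1$, and monomials that change the particle number have expectation zero.
2. The matrix $\langle a_i^*a_j\rangle$ lies between $0$ and $1$.
3. $\langle(\hat N_\sigma-N/2)O\rangle=0$ for both spins and all $O\in\mathcal G$.

It satisfies P, Q or G if $\langle O^*O\rangle\ge0$ for all $O$ in $\operatorname{span}\{a_ia_j\}$, $\operatorname{span}\{a_i^*a_j^*\}$ or $\mathcal G$, respectively.

Including constants in $\mathcal G$ does not strengthen G. By property 3, a constant $c$ in $O$ can be replaced by $c\hat N/N$.

For a list $X$ of conditions, define
$$
\mathcal E_X\equiv\inf\Big\{\frac{\langle\mathcal H\rangle-E_F}{\lambda^2N}:\ \langle\cdot\rangle\text{ is a pseudo-state satisfying }X\Big\}.
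$$
Let $\mathcal E_{\rm ex}$ be the same infimum over genuine states with $N/2$ electrons of each spin. Then
$$
\mathcal E_G\le\mathcal E_{PG}\le\mathcal E_{PQG}\le\mathcal E_{\rm ex}. \tag{2.1}
$$

**Condition 2.2.** $N$ is a closed-shell number, $K\ge3$, and $Nr_s^3\ge6\pi^2$.

The last inequality is equivalent to $\delta\le\lambda$.

### 2.3. Statement of the main theorems

**Theorem 2.3 (Lower bound).** *Assume Condition 2.2.*

1. *There are absolute constants $r_*,C>0$ such that $\mathcal E_{PG}\ge A\log r_s-C$ for $r_s\le r_*$.*
2. *There are $r_*(K),C(K)>0$ such that $\mathcal E_G\ge A\log r_s-C(K)$ for $r_s\le r_*(K)$.*

We quote one external result. By [18, Theorem 2.2], there are absolute constants $r_*,C>0$ such that Condition 2.2 and $r_s\le r_*$ imply
$$
\mathcal E_{\rm ex}\le A\log r_s+C. \tag{2.2}
$$
It is used only in the next theorem.

**Theorem 2.4 (Accuracy of the method).** *There are absolute constants $r_*,C>0$ such that Condition 2.2 and $r_s\le r_*$ imply*
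$$
|\mathcal E_X-A\log r_s|\le C,\qquad 0\le\mathcal E_{\rm ex}-\mathcal E_X\le C
$$
*for $X=PG$ and $X=PQG$. The same holds for $X=G$, with constants depending on $K$.*

**Theorem 2.5 (Necessity of G).** *For fixed $r_s>0$ and $K\ge3$ there is $c>0$ such that $\mathcal E_{PQ}\le-cN^{2/3}$ for all large closed-shell numbers $N$.*

### 2.4. Comparison

1. The closest work is [18], which proves Theorem 2.4 for the list $PQGT_2'$ in the same range of parameters. We borrow from it the treatment of transfers below the screening scale, the regularization of excitation energies at the scale $\lambda$, and the identity behind (7.3). A scale-dependent division of the kinetic energy is also used there.

2. Bach, Knörr and Menge [1] derived Bach's correlation inequality from G and P. Inequalities of this kind resolve Coulomb energies through the exchange term; see also Graf and Solovej [12]. Theorem 2.3 shows that, for the electron gas, the same two conditions resolve the next term.

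3. Correlation energies of genuine states were obtained in the mean-field regime in [3, 4, 7]. In the thermodynamic limit, [2] gives an upper bound for regular potentials, and [6] obtains (1.1) with its constant term. These works do not concern the relaxation.

4. Treating patches of the Fermi surface as one-dimensional systems is a classical idea; see [13], and [3, 4] for rigorous versions. Our decomposition into $b$- and $D$-operators, with the relation $[b_k,D_k^*]=0$, is that of [4] and of Cárdenas and Chen [5, Section 3].

## 3. Preliminaries

Through Section 8 we assume Condition 2.2 and fix a pseudo-state satisfying G. We set $R=4$ if it also satisfies P, and $R=2K$ otherwise.

A parameter $M\ge1$ will be chosen at the end. Constants $C$ depend only on $R$, and in particular not on $M$. We take $\lambda$ small, depending only on $M$ and $R$.

### 3.1. Particles and holes

By G, the formula $\|O\|\equiv\langle O^*O\rangle^{1/2}$ defines a seminorm on $\mathcal G$, and
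$$
|\langle O^*O'\rangle|\le\|O\|\,\|O'\|.
$$

Let $\mathcal B^c=\mathcal K\setminus\mathcal B$. Set $c_{p\sigma}=a_{p\sigma}$ on $\mathcal B^c$ and $c_{p\sigma}=a^*_{p\sigma}$ on $\mathcal B$. Define
$$
n_p=\sum_\sigma\langle c^*_{p\sigma}c_{p\sigma}\rangle\in[0,2],\qquad
\mathcal N=\sum_pn_p,\qquad
\epsilon_p=\tfrac12\big||p|^2-p_F^2\big|.
$$
Since $\langle\hat N\rangle=N$, the kinetic energy exceeds that of the Fermi ball by $\sum_p\epsilon_pn_p$.

Let $L_k=\{p\in\mathcal B^c:p-k\in\mathcal B\}$. For $\xi:L_k\to\mathbb R$, put
$$
b_k(\xi)=\sum_\sigma\sum_{p\in L_k}\xi(p)\,c_{p-k,\sigma}c_{p\sigma},\qquad
|\xi|_2^2=2\sum_{p\in L_k}\xi(p)^2,\qquad b_k=b_k(1).
$$
We also define $D_k=D_k^+-D_k^-$, where
$$
D_k^+=\sum_\sigma\sum_{p,\,p-k\in\mathcal B^c}c^*_{p-k,\sigma}c_{p\sigma},\qquad
D_k^-=\sum_\sigma\sum_{h,\,h+k\in\mathcal B}c^*_{h+k,\sigma}c_{h\sigma}.
$$
All these operators lie in $\mathcal G$. The $b$-operators commute with one another, and $(D_k^\pm)^*=D^\pm_{-k}$. For $k\ne0$,
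$$
\rho_k\equiv\sum_{p,\sigma}a^*_{p-k,\sigma}a_{p\sigma}=b_k+b_{-k}^*+D_k,\qquad [b_{-k},D_k^\pm]=0. \tag{3.1}
$$
The commutator vanishes because it conserves momentum and is a combination of operators $a_{h\sigma}^*a_{p\sigma}$ with $h\in\mathcal B$ and $p\in\mathcal B^c$.

The anticommutation relations give
$$
\|b_k(\xi)^*\|^2=\|b_k(\xi)\|^2+\sum_{p\in L_k}\xi(p)^2(2-n_p-n_{p-k}). \tag{3.2}
$$
Consequently,
$$
|\langle b_{-k}(\xi)\,b_k(\xi')\rangle|\le\big(\|b_{-k}(\xi)\|+|\xi|_2\big)\,\|b_k(\xi')\|. \tag{3.3}
$$

### 3.2. Scales and the kinetic reserve

The regularized distance to the Fermi surface is
$$
d_p=\max\{\,||p|-p_F|,\ \lambda\,\}.
$$
If $p\in L_k$ and $|k|\ge\lambda$, then $d_p,d_{p-k}\le|k|$. Since $\delta\le\lambda$, comparison with volumes gives
$$
\#\{p:d_p\le s\}\le CNs\quad(0<s\le R),\qquad
\sum_{0<|k|\le s}|k|^{-2}\le CNs. \tag{3.4}
$$

Let $r_m=2^{-m}$. Choose $m_0$ so that $k_0\equiv r_{m_0+1}$ lies in $[M\sqrt\lambda,2M\sqrt\lambda)$. We divide transfers and orbitals into the sets
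$$
\mathcal A_m=\{k\in\Lambda^*:r_{m+1}<|k|\le r_m\},\qquad
S_i=\{p\in\mathcal K:r_{i+1}<d_p\le r_i\},
$$
except that in $\mathcal A_0$ and $S_0$ the upper limit is $R$. Only $0\le m\le m_0$ will occur, and $S_i$ is empty for $i>I\equiv\lfloor\log_2(1/\lambda)\rfloor$. Write
$$
E_i=\sum_{p\in S_i}d_pn_p,\qquad E_{\ge m}=\sum_{i\ge m}E_i,\qquad
\eta_m=(1+m)^{-2}+(k_0/r_m)^{1/4}.
$$
Note that $\sum_{m\le m_0}\eta_m\le C$.

The part of the kinetic energy that we set aside is
$$
\mathcal R=\sum_p\vartheta(d_p)\,d_pn_p,\qquad
\vartheta(s)=\frac14\min\Big\{1,\frac{k_0}s\Big\}^{1/4}+\frac1{4(1+\log_+(1/s))^2}\le\frac12 .
$$
The definition gives
$$
\sum_i\frac{E_i}{(1+i)^2}+\sum_{d_p\ge1}n_p\le C\mathcal R, \tag{3.5}
$$
$$
E_{\ge m}\le C\min\big\{(r_m/k_0)^{1/4},\,|\log\lambda|^2\big\}\,\mathcal R\qquad(1\le m\le m_0). \tag{3.6}
$$
Moreover, $s\vartheta(s)\ge\frac14\min\{s,k_0\}$. Separating the orbitals with $d_p\le M\lambda$ from the others, we get
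$$
\lambda\mathcal N\le4\mathcal R/M+CM\lambda^2N. \tag{3.7}
$$

### 3.3. The pairing form

For families $\xi=(\xi_k)_{k\in\mathcal A_m}$ of functions $\xi_k:L_k\to\mathbb R$, define two seminorms by
$$
x_m(\xi)^2=\frac1N\sum_{k\in\mathcal A_m}\|b_k(\xi_k)\|^2,\qquad
y_m(\xi)^2=\max_{k\in\mathcal A_m}\frac{|\xi_k|_2^2}{Nr_m},
$$
and a symmetric bilinear form by
$$
t_m(\xi,\xi')=\frac\lambda{|\Lambda|}\sum_{k\in\mathcal A_m}V_k\langle b_{-k}(\xi_{-k})\,b_k(\xi'_k)\rangle .
$$
Apply (3.3) to $t_m(\xi-\xi',\xi+\xi')$, and use the Cauchy–Schwarz inequality with $|\mathcal A_m|\le CNr_m^3$. This yields
$$
\begin{aligned}
|t_m(\xi,\xi)-t_m(\xi',\xi')|\le{}&C\lambda r_m^{-2}\big(x_m(\xi)^2+x_m(\xi')^2\big)\\
&+C\lambda\sqrt N\,y_m(\xi-\xi')\big(x_m(\xi)+x_m(\xi')\big).
\end{aligned}\tag{3.8}
$$
Thus a change of coefficients needs to be small only in $y_m$, which does not depend on the pseudo-state.

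## 4. Tool Box I: A weighted Kronig identity

Given $\theta\in S^2$, order $\Lambda^*$ by the value of $p\cdot\theta$ and break ties lexicographically. This is a translation-invariant total order $\prec$. For $f:\mathcal K\to\mathbb R$, let $b_k^f$ be the operator $b_k(\xi)$ with $\xi(p)=f(p)f(p-k)$. Set
$$
\Sigma_f(p)=\begin{cases}\sum_{q\in\mathcal B^c,\ q\preceq p}f(q)^2,&p\in\mathcal B^c,\\[2pt]
\sum_{q\in\mathcal B,\ q\succeq p}f(q)^2,&p\in\mathcal B.\end{cases}
$$

**Proposition 4.1.** *For every $f$ and $\theta$,*
$$
\sum_k\|b_k^f\|^2\le2\sum_pf(p)^2\,\Sigma_f(p)\,n_p .
$$

*Proof.* Fix a spin and put $u_p=f(p)c_{p\sigma}$. Define $B_k$ and $F_q^\pm$ like $b_k$ and $D_q^\pm$, with $u$ in place of $c$ and without the spin sum. Let $F_q=F_q^+-F_q^-$. We claim that
$$
\sum_kB_k^*B_k+\sum_{q\succ0}F_q^*F_q+\tfrac12F_0^2
=\sum_p\big(\Sigma_f(p)-\tfrac12f(p)^2\big)u_p^*u_p . \tag{4.1}
$$

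Normal ordering gives
$$
(F_q^+)^*F_q^+=\sum_{p,\,p-q\in\mathcal B^c}f(p-q)^2u_p^*u_p+G_q,\qquad
G_q=\sum_{p_1-p_4=p_3-p_2=q}u^*_{p_1}u^*_{p_2}u_{p_3}u_{p_4},
$$
with all $p_j\in\mathcal B^c$. Exchanging both $p_1\leftrightarrow p_2$ and $p_3\leftrightarrow p_4$ shows that $G_q=G_{-q}$. Exchanging only $p_3\leftrightarrow p_4$ shows that $\sum_qG_q=0$. Hence the quartic terms cancel in
$$
\sum_{q\succ0}(F_q^+)^*F_q^++\tfrac12(F_0^+)^2 .
$$
What remains is the part of the right side of (4.1) with $p\in\mathcal B^c$. The same computation for $F^-$ gives the part with $p\in\mathcal B$.

The operators $F_q^+$ commute with the operators $F_{q'}^-$. With $p,p'\in\mathcal B^c$ and $h,h'\in\mathcal B$, we therefore have
$$
\begin{aligned}
\sum_kB_k^*B_k&=\sum_{p-h=p'-h'}u_{p'}^*u_p\,u_{h'}^*u_h=\sum_q(F_q^-)^*F_q^+\\
&=F_0^+F_0^-+\sum_{q\succ0}\big((F_q^-)^*F_q^++(F_q^+)^*F_q^-\big).
\end{aligned}
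$$
This cancels the mixed terms in $\sum_{q\succ0}F_q^*F_q+\frac12F_0^2$ and proves (4.1).

Take expectations, and drop the squares of the $F_q$ by G. The factor $2$ comes from $\|O+O'\|^2\le2\|O\|^2+2\|O'\|^2$, applied to the two spins. ∎

We record two consequences. For $k\in\mathcal A_m$ and $p\in L_k$, both $p$ and $p-k$ lie in shells $S_i$ with $i\ge m$. Let $g^j_k(p)$ be the indicator that both shell indices are at most $m+j$.

**Lemma 4.2.** *For $j\ge0$,*
$$
x_m(g^j)\le C(1+j)\sum_{i=m}^{m+j}\sqrt{E_i},\qquad y_m(1-g^j)\le C2^{-j/2}.
$$

*Proof.* Let $f$ be the indicator of $(S_i\cap\mathcal B^c)\cup(S_{i'}\cap\mathcal B)$. By (3.4), $\Sigma_f(p)\le CNd_p$ on its support. Proposition 4.1 gives $\sum_k\|b_k^f\|^2\le CN(E_i+E_{i'})$. The triangle inequality over $m\le i,i'\le m+j$ proves the first bound. The second follows from (3.4). ∎

**Lemma 4.3.** *If $m\le m_0$ and $r_m\le\lambda^{1/3}$, then*
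$$
x_m(g^m)^2\le CE_{\ge m},\qquad x_m(1)^2\le Cr_m\lambda^{-1/2}E_{\ge m}.
$$

*Proof.* Write $r=r_m$, and note that $r^2\ge\lambda$. For $F\subset\{p:d_p\le r\}$, let $\xi_k^F(p)=1_F(p)1_F(p-k)$. For $p\in F$, let $\bar d_p$ be the maximum of $d$ over $F\cap\mathcal B$ or $F\cap\mathcal B^c$, whichever contains $p$. We claim that
$$
x_m(\xi^F)^2\le C\sum_{p\in F}\min\{d_p+r^2,\bar d_p\}\,n_p. \tag{4.2}
$$

For $z\in\mathbb R^3$, let $f_z(p)=1_F(p)1_{\{|p-z|\le r\}}$. It vanishes unless $||z|-p_F|\le2r$, which defines a set of volume at most $Cr$. We have
$$
\int b_k^{f_z}\,dz=v(k)\,b_k(\xi_k^F),
$$
where $v(k)$ is the volume of the intersection of two balls of radius $r$ with centers at distance $|k|$. For $|k|\le r$ we have $v(k)\ge r^3$, and hence
$$
\|b_k(\xi^F_k)\|^2\le Cr^{-5}\int\|b_k^{f_z}\|^2\,dz .
$$

Apply Proposition 4.1 with $\theta=\hat z$. On the ball $|q-z|\le r$ one has $0\le|q|-q\cdot\theta\le Cr^2$. Thus every $q$ counted in $\Sigma_{f_z}(p)$ satisfies $d_q\le\min\{d_p+Cr^2,\bar d_p\}$. For $s\ge\lambda$, the ball contains at most $CNr^2s$ lattice points with $d_q\le s$. Since $\int f_z(p)^2\,dz\le Cr^3$, we obtain (4.2).

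The choice $F=\{r^2/2<d_p\le r\}$ gives the first assertion. For the second, split both particles and holes at $d=r\sqrt\lambda$. This writes the family $1$ as a sum of four families $\xi^F$. On the outer parts, $d_p+r^2\le2r\lambda^{-1/2}d_p$. On the inner parts, $\bar d_p\le r\sqrt\lambda\le r\lambda^{-1/2}d_p$. Now use (4.2). ∎

## 5. Tool Box II: The kinetic energy of pairs

Fix a Lipschitz function $\chi\ge0$, supported in $[\frac43,\frac53]$, with $\int_0^\infty\chi(v)^4\,dv/v=1$. For $u,s>0$, set
$$
\chi_u(s)=\chi\big(u^{-1}\log(1/s)\big),\qquad\phi=\phi_u=e^{-u}.
$$
Then $\chi_u$ is supported in $[\phi^{5/3},\phi^{4/3}]$, and
$$
\int_0^\infty\chi_u(s)^4\,\frac{du}u=1\qquad(0<s<1). \tag{5.1}
$$

A *patch* is a pair $\alpha=(u,\theta)$ with $\theta\in S^2$ and $u_1\le u\le\frac38|\log\lambda|$. Here $u_1$ is a large absolute constant, fixed below. For every patch, $\delta\le\lambda\le\phi^{8/3}$. With $\zeta=\sqrt{1-2\vartheta}$, define
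$$
f_\alpha(p)=\zeta(d_p)\,\chi_u(d_p)\,1_{\{|\hat p-\theta|\le\phi\}},\qquad
b_{k,\alpha}=b_k^{f_\alpha},\qquad
d\alpha=\frac{du}u\,\frac{d\theta}{\pi\phi^2}.
$$
The normalization reflects that a spherical cap of chordal radius $\phi$ has area exactly $\pi\phi^2$. On the support of $f_\alpha$,
$$
d_p=||p|-p_F|\ge\phi^{5/3},\qquad 0\le|p|-p\cdot\theta\le\phi^2. \tag{5.2}
$$

The energy of the pairs is measured by
$$
\tau_k=\int\frac{\|b_{k,\alpha}\|^2}{2\pi\nu\phi^2}\,d\alpha,\qquad T_m=\sum_{k\in\mathcal A_m}\tau_k .
$$
Our approximation of $b_k$ is $b_k(\beta_k)=\int\chi_u(|k|)^2\,b_{k,\alpha}\,d\alpha$, whose coefficients are
$$
\beta_k(p)=\int\chi_u(|k|)^2f_\alpha(p)f_\alpha(p-k)\,d\alpha .
$$
This section proves the following two statements.

**Proposition 5.1.** *If $u_1$ is large enough, then*
$$
\sum_p\epsilon_pn_p\ge\sum_{m=0}^{m_0}T_m+\tfrac14\mathcal R-C\lambda^2N .
$$

**Proposition 5.2.** *One has $0\le\beta_k\le1$ and $y_m(1-\beta)\le C\eta_m$.*

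We first count lattice points in a patch.

**Lemma 5.3.** *Let $\Phi_u(s)=\int_0^s\chi_u(t)^2\,dt+C_0\phi^{1/3}s$, with a suitable absolute constant $C_0$. For $\phi^{5/3}\le s\le\phi$ and $Z\in\{\mathcal B,\mathcal B^c\}$,*
$$
\sum_{p\in Z,\ d_p\le s+\phi^2}f_\alpha(p)^2\le\pi\nu\phi^2\,\Phi_u(s). \tag{5.3}
$$
*Moreover, for all $s,s'>0$,*
$$
\int_0^\infty\chi_u(s')^2\,\Phi_u(s)\,\frac{du}u\le\big(1+C(s')^{1/5}\big)s. \tag{5.4}
$$

*Proof.* Attach a cube of side $\delta$ to each contributing point in (5.3). By (5.2), these cubes lie on one side of the Fermi sphere. They are contained in the region
$$
|\hat x-\theta|\le\phi+C\delta,\qquad ||x|-p_F|\le s+2\phi^2 .
$$
The function $\chi_u^2$ has Lipschitz constant at most $C\phi^{-5/3}$, so $\chi_u(||x|-p_F|)^2$ varies by at most $C\phi$ on each cube. In polar coordinates, the sum is therefore at most
$$
\nu\pi(\phi+C\delta)^2(1+C\phi)\int_0^{s+2\phi^2}\big(\chi_u(t)^2+C\phi\big)\,dt .
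$$
Since $\phi^2\le\phi^{1/3}s$, this proves (5.3).

For (5.4), note that $\int\chi_u(s')^2\chi_u(t)^2\,du/u\le1$ by (5.1). Also $\int\chi_u(s')^2\,du/u\le C$, and $\phi^{1/3}\le(s')^{1/5}$ whenever $\chi_u(s')\ne0$. ∎

*Proof of Proposition 5.1.* Apply Proposition 4.1 to $f_\alpha$ with the direction $\theta$. By (5.2), every $q$ counted in $\Sigma_{f_\alpha}(p)$ has $d_q\le d_p+\phi^2$. Hence $\Sigma_{f_\alpha}(p)\le\pi\nu\phi^2\Phi_u(d_p)$ on the support of $f_\alpha$.

Integrating over $\theta$, and then over $u$ with (5.4), gives
$$
\sum_k\tau_k\le\sum_{\lambda<d_p\le e^{-u_1}}\zeta(d_p)^2\big(1+Cd_p^{1/5}\big)d_pn_p .
$$
In this range $\epsilon_p\ge(1-2d_p)d_p$. We may thus replace the factor $d_p$ by $\epsilon_p$ after increasing $C$.

This constant does not depend on $u_1$. Choose $u_1$ so that $Cs^{1/5}\le\frac14(1+\log(1/s))^{-2}$ for $s\le e^{-u_1}$. Since $(1-2\vartheta)(1+\vartheta)\le1-\vartheta$, we obtain
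$$
\sum_k\tau_k\le\sum_p\big(1-\vartheta(d_p)\big)\epsilon_pn_p .
$$
Finally, $\epsilon_p\ge d_p/4$ when $d_p>\lambda$. The orbitals with $d_p=\lambda$ contribute at most $C\lambda^2N$ to $\mathcal R$. ∎

*Proof of Proposition 5.2.* Let $p\in L_k$ and $h=p-k$. Integrating over $\theta$,
$$
\beta_k(p)=\zeta(d_p)\zeta(d_h)\int_{u_1}^{\frac38|\log\lambda|}\chi_u(|k|)^2\chi_u(d_p)\chi_u(d_h)\,\Theta_u\,\frac{du}u,
$$
where $\Theta_u\in[0,1]$ is the relative overlap of the caps around $\hat p$ and $\hat h$. Hölder's inequality and (5.1) give $0\le\beta_k\le1$. With (3.4), this settles the case $|k|>e^{-2u_1}$, in which $m$ is bounded.

Now let $k_0<|k|\le e^{-2u_1}$. The support of $u\mapsto\chi_u(|k|)$ lies inside the range of integration, which can therefore be extended to $(0,\infty)$. On this support,
$$
1-\Theta_u\le C|k|/\phi\le C|k|^{1/5}.
$$

We use the algebraic identity
$$
\tfrac12x^4+\tfrac14y^4+\tfrac14z^4-x^2yz=\tfrac12(x^2-yz)^2+\tfrac14(y^2-z^2)^2
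$$
with $x=\chi_u(|k|)$, $y=\chi_u(d_p)$ and $z=\chi_u(d_h)$. By (5.1),
$$
1-\int x^2yz\,\frac{du}u\le C\int\big((x-y)^2+(x-z)^2\big)\frac{du}u
\le C\,\frac{\log^2(|k|/d_p)+\log^2(|k|/d_h)}{\log^2|k|}.
$$
For the last step, view $x$ and $y$ as functions of $\log u$. They are translates of one compactly supported Lipschitz function, and the shift is
$$
\log\frac{\log d_p}{\log|k|}\le\frac{\log(|k|/d_p)}{|\log|k||}.
$$

Finally, $1-\zeta(s)\le2\vartheta(s)\le C\eta_m(|k|/s)^{1/4}$ for $s\le|k|$. Altogether,
$$
1-\beta_k(p)\le C\eta_m\big((|k|/d_p)^{1/4}+(|k|/d_h)^{1/4}\big).
$$
By (3.4), $\sum_{d_p\le|k|}(|k|/d_p)^{1/2}\le CN|k|$. This proves the claim. ∎

## 6. Leading Order Term: Emergence of $A$

The energy gained from one octave of transfers will be
$$
E_*\equiv2A(\log2)\,\lambda^2N .
$$

**Proposition 6.1.** *For $0\le m\le m_0$, one has $x_m(\beta)^2\le CT_m$ and*
$$
|t_m(\beta,\beta)|\le2(1+C\eta_m)\sqrt{E_*T_m}+C\lambda r_m^{-2}T_m .
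$$

*Proof.* Fix $k\in\mathcal A_m$. Write $w_\alpha=\chi_u(|k|)^2$ and $\omega_\alpha=|k\cdot\theta|$. The Cauchy–Schwarz inequality and (5.1) give
$$
Z_k\equiv\int w_\alpha\|b_{k,\alpha}\|\,d\alpha\le\sqrt{8\pi\nu\tau_k}. \tag{6.1}
$$
This proves the bound on $x_m(\beta)$.

Suppose that $p\in L_k$ and $f_\alpha(p)f_\alpha(p-k)\ne0$. By (5.2),
$$
k\cdot\theta\ge d_p+d_{p-k}-\phi^2\ge\max\{d_p,d_{p-k}\}\ge\phi^{5/3}.
$$
Thus only the hemisphere $k\cdot\theta>0$ contributes. If also $w_\alpha\ne0$, then $\omega_\alpha\le|k|\le\phi$. The Cauchy–Schwarz inequality and (5.3) then give
$$
\sum_{p\in L_k}f_\alpha(p)f_\alpha(p-k)\le\pi\nu\phi^2\,\Phi_u(\omega_\alpha). \tag{6.2}
$$

From now on, $\alpha$ ranges over $k\cdot\theta>0$ and $\alpha'$ over $k\cdot\theta'<0$. For $\omega>0$ and $q\in L_{-k}$, define
$$
\xi_\omega(q)=\int\frac{w_{\alpha'}f_{\alpha'}(q)f_{\alpha'}(q+k)}{\omega+\omega_{\alpha'}}\,d\alpha' .
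$$
Write $\langle b_{-k}(\beta_{-k})b_k(\beta_k)\rangle$ as a double integral over patches, and insert
$$
1=\frac{\omega_\alpha}{\omega_\alpha+\omega_{\alpha'}}+\frac{\omega_{\alpha'}}{\omega_\alpha+\omega_{\alpha'}}.
$$
Since the $b$-operators commute, the result is $J_k+J_{-k}$, where
$$
J_k=\int w_\alpha\,\omega_\alpha\,\langle b_{-k}(\xi_{\omega_\alpha})\,b_{k,\alpha}\rangle\,d\alpha .
$$
We have $\omega\|b_{-k}(\xi_\omega)\|\le Z_{-k}$. Hence (3.3), the Cauchy–Schwarz inequality and (5.1) give
$$
|J_k|\le Z_kZ_{-k}+\sqrt{\tau_k}\,\Big(2\nu\int_{k\cdot\theta>0}\omega^2\,|\xi_\omega|_2^2\,d\theta\Big)^{1/2},
\qquad\omega=k\cdot\theta. \tag{6.3}
$$

The measure $w_{\alpha'}f_{\alpha'}(q)f_{\alpha'}(q+k)\,d\alpha'$ has mass $\beta_{-k}(q)\le1$. Apply the Cauchy–Schwarz inequality to $\xi_\omega(q)$, sum over $q$ with (6.2) for $-k$, and integrate over $u'$ with (5.4). This gives
$$
|\xi_\omega|_2^2\le2\nu\big(1+C|k|^{1/5}\big)\int_{k\cdot\theta'<0}\frac{\omega'}{(\omega+\omega')^2}\,d\theta',
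\qquad\omega'=|k\cdot\theta'| .
$$
By symmetrization, the remaining angular integral is
$$
\iint\frac{\omega^2\omega'}{(\omega+\omega')^2}\,d\theta\,d\theta'
=2\pi^2|k|\int_0^1\!\!\int_0^1\frac{ss'}{s+s'}\,ds\,ds'
=\frac{4\pi^2}3(1-\log2)\,|k| .
$$
Insert this in (6.3), together with $\nu=|\Lambda|/(2\pi)^3$ and (6.1). We find
$$
\frac{\lambda V_k}{|\Lambda|}|J_k|\le\big(1+C|k|^{1/5}\big)\Big(\frac{4A\lambda^2}{3|k|^3}\,\tau_k\Big)^{1/2}+\frac{C\lambda}{|k|^2}\sqrt{\tau_k\tau_{-k}} .
$$

For $m\ge1$, comparison with the integral gives
$$
\sum_{k\in\mathcal A_m}\frac{4A\lambda^2}{3|k|^3}\le\frac{4A\lambda^2}3\,4\pi\nu\log2\,\Big(1+\frac{C\delta}{r_m}\Big)\le(1+C\eta_m)E_* .
$$
For $m=0$ the sum is at most $CE_*$, and $\eta_0\ge1$. Since $|k|^{1/5}\le C\eta_m$, the Cauchy–Schwarz inequality in $k$ completes the proof. ∎

## 7. Subleading Order Terms

### 7.1. Reduction to the pairing form

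**Proposition 7.1.** *One has*
$$
\begin{aligned}
\langle\mathcal H\rangle-E_F\ge{}&\sum_p\epsilon_pn_p-\sum_{m=0}^{m_0}\Big(|t_m(1,1)|+C\lambda r_m^{-2}x_m(1)^2\Big)\\
&-C\lambda\big(\sqrt{N\mathcal R}+\mathcal N+k_0^2N\big).
\end{aligned}
$$

*Proof.* Let $\Delta_k=\langle W_k\rangle-\langle W_k\rangle_F$. For $k\ne0$,
$$
W_k=\rho_k^*\rho_k-\sum_\sigma\sum_{q,\,q-k\in\mathcal K}a^*_{q\sigma}a_{q\sigma},\qquad
\langle\rho_k^*\rho_k\rangle_F=2|L_k| .
$$
Therefore
$$
\Delta_k\ge\|\rho_k\|^2-2|L_k|-\mathcal N\ge-2|L_k|-\mathcal N. \tag{7.1}
$$
By (3.1) and (3.2),
$$
\|\rho_k\|^2\ge\|b_k+D_k\|^2+\|b_{-k}\|^2+2|L_k|-\mathcal N+2\operatorname{Re}\langle b_{-k}b_k+D_{-k}^*b_{-k}\rangle .
$$
Average over $\pm k$, and use
$$
\|b_k+D_k\|^2+\|b_k\|^2+2\operatorname{Re}\langle D_k^*b_k\rangle=\|D_k+2b_k\|^2-2\|b_k\|^2 .
$$
We obtain
$$
\Delta_k\ge2\operatorname{Re}\langle b_{-k}b_k\rangle-\|b_k\|^2-\|b_{-k}\|^2-2\mathcal N. \tag{7.2}
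$$

*The case $R=2K$.* Here $W_k=0$ for $|k|>R$. Use (7.1) for $|k|\le k_0$ and (7.2) otherwise. By (3.4),
$$
\sum_{0<|k|\le k_0}V_k|L_k|\le Ck_0^2N^2,\qquad\sum_{0<|k|\le R}V_k\le CN .
$$
The claim follows.

*The case in which P holds.* We first record that, for $F\subset\mathcal B^c$,
$$
\sum_k\|b_k(1_F)\|^2\le N\sum_{p\in F}n_p . \tag{7.3}
$$
This is a case of [18, Proposition 3.7]. To see it, fix a spin and set
$$
B_k=\sum_{p-h=k}a_h^*a_p,\qquad O_s=\sum_{p+h=s}a_ha_p\qquad(p\in F,\ h\in\mathcal B).
$$
Then
$$
\sum_kB_k^*B_k+\sum_sO_s^*O_s=\sum_{p-h=p'-h'}a_{p'}^*\{a_{h'},a_h^*\}a_p=|\mathcal B|\sum_{p\in F}a_p^*a_p .
$$
Dropping the squares of the $O_s$ by P and combining the two spins gives (7.3).

Split $V_k=U_k+Y_k$ with $Y_k=4\pi/(1+|k|^2)$. We have $U_k\ge0$ and $\sum_{k\ne0}U_k\le CN$. So we use (7.1) and (7.2) for $U$, as in the first case.

For $Y$ we may include the term $k=0$, because $W_0=\hat N(\hat N-1)$ and hence $\Delta_0=0$. The numbers $Y_k/|\Lambda|$ are the Fourier coefficients of the periodized Yukawa potential, which is nonnegative. Its two-particle matrix $\mathsf Y$ is therefore positive semidefinite. So is $(1-\Pi)\mathsf Y(1-\Pi)$, where $\Pi$ projects onto the states with both momenta in $\mathcal B$.

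By P, the corresponding part of $\sum_kY_kW_k$ has nonnegative expectation. Its expectation in the Fermi ball is zero. For a lower bound we may thus replace $W_k$ by $W_k'$, the sum of those monomials in which both created momenta, or both annihilated momenta, lie in $\mathcal B$. For $k\ne0$, (3.1) gives
$$
\begin{aligned}
W_k'={}&(D_k^-)^*D_k^--\sum_\sigma\sum_{q,\,q-k\in\mathcal B}a_{q\sigma}^*a_{q\sigma}\\
&+\Big(b_{-k}b_k-(D_k^-)^*b_k-(D_{-k}^-)^*b_{-k}+\text{h.c.}\Big).
\end{aligned}
$$
For $k=0$ we have $W_0'=(N-D_0^-)(N-D_0^--1)$.

The expectation of the subtracted one-body sum is largest in the Fermi ball. Also $\|D_k^-\|^2-4\|D_k^-\|\,\|b_k\|\ge-4\|b_k\|^2$. Hence
$$
\sum_kY_k\Delta_k\ge\sum_{k\ne0}Y_k\big(2\operatorname{Re}\langle b_{-k}b_k\rangle-4\|b_k\|^2\big)-8\pi N\mathcal N .
$$
For $|k|\le k_0$, we use $2|\langle b_{-k}b_k\rangle|\le\|b_k\|^2+\|b_{-k}\|^2+2|L_k|$. By (7.3), every sum of the $\|b_k\|^2$ with bounded weights is at most $CN\mathcal N$. Adding the bounds for $U$ and $Y$ gives the assertion, except for the terms $V_k\langle b_{-k}b_k\rangle$ with $|k|>4$.

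For such $k$, every $p\in L_k$ has $d_p\ge1$. So (7.3) and (3.5) give $\sum_{|k|>4}\|b_k\|^2\le CN\mathcal R$. Moreover, $\sum_{|k|>4}V_k^2\le CN$. By (3.3),
$$
\frac\lambda{|\Lambda|}\sum_{|k|>4}V_k|\langle b_{-k}b_k\rangle|
\le\frac\lambda{|\Lambda|}\sum_{|k|>4}V_k\big(\|b_{-k}\|+\sqrt N\big)\|b_k\|
\le C\lambda\big(\mathcal N+\sqrt{N\mathcal R}\big).
$$
This completes the proof. ∎

### 7.2. Passage to the patch operators

**Proposition 7.2.** *One has*
$$
\begin{aligned}
&\sum_{m=0}^{m_0}\Big(|t_m(1,1)-t_m(\beta,\beta)|+\lambda r_m^{-2}x_m(1)^2\Big)\\
&\qquad\le C\sum_{m=0}^{m_0}\Big(\eta_m\sqrt{E_*T_m}+\lambda r_m^{-2}T_m\Big)+\frac{C\mathcal R}M+C\lambda\sqrt{N\mathcal R}.
\end{aligned}
$$

*Proof.* For each $m$ we join $\beta$ to $1$ by a chain of families and apply (3.8) to each step. The first step will have $y_m$-length at most $C\eta_m$. Since $x_m(\beta)^2\le CT_m$, the terms containing $x_m(\beta)$ give the sum on the right. We estimate all the other terms.

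*Small transfers: $r_m\le\lambda^{1/3}$.* Use the chain $\beta,\ g^m,\ 1$. By Proposition 5.2 and Lemma 4.2, its steps have lengths at most $C\eta_m$ and $Cr_m^{1/2}$. By Lemma 4.3, the remaining terms, including $\lambda r_m^{-2}x_m(1)^2$, are bounded by a constant times
$$
\frac{\sqrt\lambda}{r_m}E_{\ge m}+\lambda\sqrt N\big(\eta_m+r_m\lambda^{-1/4}\big)\sqrt{E_{\ge m}} .
$$
By (3.6), this is at most
$$
\frac CM\Big(\frac{k_0}{r_m}\Big)^{3/4}\mathcal R
+C\lambda\sqrt{N\mathcal R}\,\Big[\Big(\frac{k_0}{r_m}\Big)^{1/8}+|\log\lambda|\big(m^{-2}+r_m\lambda^{-1/4}\big)\Big].
$$
The sum over $\frac13\log_2(1/\lambda)\le m\le m_0$ is at most $C\mathcal R/M+C\lambda\sqrt{N\mathcal R}$.

*Large transfers: $r_m>\lambda^{1/3}$.* For small $\lambda$, we have $\eta_m\le2(1+m)^{-2}$ in this range. Put $j_m=\lceil9\log_2(m+2)\rceil$, and use the chain
$$
\beta,\ g^{j_m},\ g^{j_m+1},\ \dots,\ g^{j_m+I}=1 .
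$$
The first step has length at most $C(1+m)^{-2}$. The step from $g^{j-1}$ to $g^j$ has length at most $C2^{-j/2}$. Lemma 4.2 and (3.5) imply
$$
x_m(g^j)\le C(1+m)(1+j)^3\sqrt{\mathcal R}. \tag{7.4}
$$

All indices $m,j$ that occur are at most $C|\log\lambda|$, and $\lambda r_m^{-2}\le\lambda^{1/3}$. The terms quadratic in $x_m(g^j)$ therefore sum to at most $C\lambda^{1/3}|\log\lambda|^{10}\mathcal R$. For small $\lambda$, this is at most $\mathcal R/M$.

By (7.4), the linear terms from all steps but the first sum to at most
$$
C\lambda\sqrt{N\mathcal R}\sum_m(1+m)\sum_{j>j_m}2^{-j/2}(1+j)^3\le C\lambda\sqrt{N\mathcal R}.
$$
Here we used that the inner sum is at most $C2^{-j_m/3}\le C(1+m)^{-3}$.

For the first steps we use Lemma 4.2 directly. A given $i$ lies in $[m,m+j_m]$ for at most $C\log(2+i)$ values of $m$, and these satisfy $1+i\le C(1+m)$. Thus
$$
\sum_m\frac{x_m(g^{j_m})}{(1+m)^2}\le C\sum_i\frac{\log^2(2+i)}{1+i}\,\frac{\sqrt{E_i}}{1+i}\le C\sqrt{\mathcal R},
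$$
by the Cauchy–Schwarz inequality and (3.5). Multiplication by $C\lambda\sqrt N$ gives the last required bound. ∎

## 8. Proof of Theorems 2.3 and 2.4

*Proof of Theorem 2.3.* Combine Propositions 5.1, 6.1, 7.1 and 7.2 with (3.7) and $k_0\le2M\sqrt\lambda$. The result is
$$
\begin{aligned}
\langle\mathcal H\rangle-E_F\ge{}&\sum_{m=0}^{m_0}\Big[(1-C\lambda r_m^{-2})T_m-2(1+C\eta_m)\sqrt{E_*T_m}\Big]\\
&+\Big(\frac14-\frac CM\Big)\mathcal R-C\lambda\sqrt{N\mathcal R}-CM^2\lambda^2N .
\end{aligned}
$$
The constant $C$ does not depend on $M$, and $\sum_m\lambda r_m^{-2}\le M^{-2}$. Fix $M$ so that $C/M\le\frac18$. Then $M$, and hence the smallness condition on $\lambda$, depends only on $R$.

Minimizing over $\mathcal R\ge0$ bounds the second line from below by $-C\lambda^2N$. Minimizing over $T_m\ge0$ bounds the $m$-th bracket from below by
$$
-\frac{(1+C\eta_m)^2}{1-C\lambda r_m^{-2}}\,E_*\ge-\big(1+C\eta_m+C\lambda r_m^{-2}\big)E_* .
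$$
The corrections are summable in $m$. Moreover,
$$
(m_0+1)\log2=\log(1/k_0)\le\tfrac12\log(1/\lambda).
$$
We conclude that
$$
\langle\mathcal H\rangle-E_F\ge-(m_0+1)E_*-C\lambda^2N\ge\lambda^2N\,(A\log\lambda-C).
$$
Since $\lambda$ is a fixed multiple of $r_s$, this is the claimed bound. The constants are absolute if P holds, because then $R=4$. Otherwise they depend only on $K$. ∎

*Proof of Theorem 2.4.* Combine Theorem 2.3 with (2.1) and (2.2). ∎

## 9. Proof of Theorem 2.5

Let $\langle\cdot\rangle_0$ be the uniform mixture of all plane-wave Slater determinants with $N/2$ electrons of each spin. Each determinant has $\langle W_k\rangle\le0$ for $k\ne0$, so $\langle\mathcal H\rangle_0\le K^2N/2$. By (3.4), $E_F\ge-C\lambda N$.

Put $\varrho=N/(2|\mathcal K|)$, which is at most $\frac12$ for large $N$. The P- and Q-matrices of $\langle\cdot\rangle_0$ are block diagonal with respect to the spin contents $\uparrow\uparrow$, $\uparrow\downarrow$ and $\downarrow\downarrow$. Their $\uparrow\downarrow$ blocks act on $\ell^2(\mathcal K)\otimes\ell^2(\mathcal K)$. They equal $\varrho^2$ and $(1-\varrho)^2$ times the identity, respectively.

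Fix $k\in\Lambda^*$ with $|k|=\delta$. Let $S$ be the shift by $k$, compressed to $\ell^2(\mathcal K)$. Define a new functional by adding
$$
-\tfrac12\varrho^2\,(S\otimes S^*+S^*\otimes S)
$$
to the $\uparrow\downarrow$ block of the P-matrix. Leave the other blocks and the one-particle density matrix unchanged. By normal ordering, these data determine the functional.

The added matrix is Hermitian. Its partial traces vanish because $\operatorname{tr}S=0$. Hence the new functional is a pseudo-state. The added matrix has operator norm at most $\varrho^2$, and the Q-matrix changes by its transpose. So P and Q remain valid.

In $\langle\mathcal H\rangle$, only the terms $\langle W_{\pm k}\rangle$ change. Each decreases by $\varrho^2(\operatorname{tr}S^*S)^2$. For large $N$ we have $\operatorname{tr}S^*S\ge|\mathcal K|/2$, so the decrease is at least $N^2/16$. Consequently,
$$
\mathcal E_{PQ}\le\frac{K^2}{2\lambda^2}+\frac C\lambda-\frac1{12\pi\lambda\delta^2}.
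$$
Since $\delta^{-2}=(3N/8\pi)^{2/3}$, the theorem follows. ∎
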